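# The joint spectrum of the Diophantine and refined Diophantine exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the refined Diophantine exponent Rdio takes every value in $[1,\infty]$ on ternary words. We determine all values of the pair (Dio, Rdio) over every finite alphabet with at least two letters, and the Hausdorff measures of the joint level sets with Rdio $>1$. We also determine the joint spectrum on words of linear complexity and on $k$-automatic words, and show that Rdio is infinite on every episturmian word. This answers the three questions posed in Nguyen's paper.

## 1. Introduction

Let $\mathbf a=a_0a_1\cdots$ be a word over a finite alphabet $\Sigma$. A *triple* is a triple of integers $(p,s,t)$ with $1\le p\le s<t$. Its set of *mismatches* is
$$M(p,s,t)=\{i\in\mathbb Z: s\le i<t,\ a_i\ne a_{i-p}\}.$$
For a sequence of triples, write $M_n=M(p_n,s_n,t_n)$. Call a set of integers *$(\delta,L)$-thin* if it lies in a union of at most $\delta$ intervals that together contain at most $L$ integers.

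The *Diophantine exponent* $\operatorname{Dio}(\mathbf a)$ of Adamczewski and Bugeaud [1] is the supremum of the $\rho\ge1$ for which there are triples with $p_n\to\infty$, $t_n\ge\rho s_n$ and $M_n=\emptyset$.

The *refined Diophantine exponent* $\operatorname{Rdio}(\mathbf a)$ of Nguyen [8] is the supremum of the $\rho\ge1$ with the following property. For every $\epsilon>0$ there are $\delta$ and triples such that $p_n\to\infty$, $t_n\ge\rho s_n$, and $M_n$ is $(\delta,\epsilon(t_n-s_n))$-thin.

Nguyen's $(r,s,t)$ is our $(s-r,s+1,t+1)$. This change does not affect the suprema.

### Previous results

Nguyen [8, Proposition 2.1] showed that $\operatorname{Dio}=1$ if and only if $\operatorname{Rdio}=1$. In [9] he proved that the spectrum of Rdio over three letters is $[1,\infty]$, that the level sets are then dense, and that $\operatorname{Rdio}=1$ almost everywhere. He also stated that, over four letters, each $C>1$ admits a word with $\operatorname{Dio}<\operatorname{Rdio}=C$. The value of Dio is not prescribed there, and the constructions are probabilistic. He then asked [9, Section 9]:

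1. Is the spectrum of Rdio over two letters $[1,\infty]$?
2. Is Rdio infinite for every aperiodic episturmian word?
3. Is Rdio rational or infinite for every automatic word?

The answer to the second question was known for Sturmian and $k$-bonacci words [8], following work of Kebis, Luca, Ouaknine, Scoones and Worrell. Seo and Steiner [12] recently used pure discrete spectrum to prove related transcendence results for Arnoux–Rauzy words, under hypotheses on the directive sequence. Schaeffer and Shallit [11] answered the analogue of the third question for Dio.

### New results

Fix $b=|\Sigma|\ge2$, and put
$$\mathcal T=\{(\alpha,\beta):1<\alpha\le\beta\le\infty\},\qquad E(\alpha,\beta)=\{\mathbf a\in\Sigma^{\mathbb N}:\operatorname{Dio}(\mathbf a)=\alpha,\ \operatorname{Rdio}(\mathbf a)=\beta\}.$$
Give $\Sigma^{\mathbb N}$ the metric $b^{-n}$, where $n$ is the length of the longest common prefix. A *gauge* is a nondecreasing function $f:(0,1]\to(0,\infty)$ such that $f(0^+)=0$ and $f(r)/r$ is nonincreasing. Let $\mathcal H^f$ be its Hausdorff measure, and put $d(f)=\liminf_{r\to0}\log f(r)/\log r$.

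**Theorem A.** *The set of values of $(\operatorname{Dio},\operatorname{Rdio})$ on $\Sigma^{\mathbb N}$ is $\{(1,1)\}\cup\mathcal T$. For every $(\alpha,\beta)\in\mathcal T$, every cylinder $[w]$ and every gauge $f$,*
$$\mathcal H^f\big(E(\alpha,\beta)\cap[w]\big)=\begin{cases}0&\text{if } d(f)>1/\beta,\\ \infty&\text{if } d(f)\le1/\beta.\end{cases}$$
*In particular, $\dim_H E(\alpha,\beta)=1/\beta$.*

**Theorem B.** *On words over $\Sigma$ with $O(n)$ factors of length $n$, the set of values of $(\operatorname{Dio},\operatorname{Rdio})$ is $\mathcal T$.*

**Theorem C.** *Let $k\ge2$. On $k$-automatic words over $\Sigma$, the set of values of $(\operatorname{Dio},\operatorname{Rdio})$ is $\mathcal T\cap(\mathbb Q\cup\{\infty\})^2$.*

**Theorem D.** *Every episturmian word has $\operatorname{Rdio}=\infty$.*

Thus all three questions have positive answers. The words constructed for Theorems B and C are binary, and their construction is deterministic.

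Theorem D has an arithmetic consequence. Let $\mathbb K\subset\mathbb C$ be a number field containing $\Sigma$, and let $\vartheta\in\mathbb K$ with $|\vartheta|>1$. By [8, Theorem A], if $\operatorname{Rdio}(\mathbf a)=\infty$ then $\sum a_i\vartheta^{-i}$ lies in $\mathbb K$ or is transcendental. This dichotomy therefore holds for every episturmian word.

We use the following normalization throughout.

**Lemma 1.** *Let $1<\rho<\operatorname{Rdio}(\mathbf a)$. For every $\epsilon>0$ there are $\delta$ and triples such that $p_n\to\infty$, $s_n=\lfloor t_n/\rho\rfloor$, and $M_n$ is $(\delta,\epsilon t_n)$-thin. There are also triples with $p_n\to\infty$, $s_n=\lfloor t_n/\rho\rfloor$ and $|M_n|=o(t_n)$. If $\rho<\operatorname{Dio}(\mathbf a)$, we can take $M_n=\emptyset$.*

*Proof.* In the definitions, increase $s_n$ to $\lfloor t_n/\rho\rfloor$. This only shrinks $M_n$. For the second assertion, diagonalize as $\epsilon\to0$. ∎

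## 2. Proof of Theorem A

By the results quoted above, $(1,1)$ is attained and every other value lies in $\mathcal T$. It remains to prove the formula for $\mathcal H^f$. Taking $f(r)=1/\log(e/r)$ in that formula shows that every point of $\mathcal T$ is attained.

### The case $d(f)>1/\beta$

Choose $\rho\in(1,\beta)$ and $d,d'$ with $1/\rho<d'<d<d(f)$. Then $f(r)\le r^d$ for small $r$.

Consider a prefix of length $t$ such that $|M(p,\lfloor t/\rho\rfloor,t)|\le\epsilon t$ for some $p$. It is determined by $p$, its first $\lfloor t/\rho\rfloor$ letters, the set of mismatches, and the letters at the mismatches. So the number of such prefixes is at most
$$t\,b^{t/\rho+\epsilon t}\sum_{j\le\epsilon t}\binom tj.$$
For a small fixed $\epsilon$ and all large $t$, this is at most $b^{d't}$. By Lemma 1, every word of $E(\alpha,\beta)$ has infinitely many such prefixes. Since $\sum_t b^{d't}f(b^{-t})<\infty$, the measure is zero.

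### The case $d(f)\le1/\beta$

We start from the standard construction with long blocks of zeros (see [5]). The scales are adapted to the gauge, in the spirit of [10]. We then insert short random markers, which affect Dio but not Rdio.

Put $g(n)=-\log_b f(b^{-n})$. Then $0\le g(n+1)-g(n)\le1$ and $\liminf g(n)/n\le1/\beta<1$. Set $T_0=|w|$. Given $T_{j-1}$, take $T_j$ very large along a sequence realizing this lower limit, and set
$$S_j=\lceil\max(T_j/\beta,\,g(T_j))\rceil+j(T_{j-1}+1).$$
In this way we obtain $T_0<S_1<T_1<S_2<\cdots$ with
$$S_j\ge jT_{j-1},\qquad T_j/S_j\to\beta,\qquad S_j-T_{j-1}\ge g(T_j)+j.\tag{1}$$

Call $[S_j,T_j)$ a *zone*. If $\alpha<\infty$, its *markers* are its intersections with the intervals $[x,x+\sqrt x)$, where $x=\alpha^mS_j$ and $m\ge1$. If $\alpha=\infty$, there are no markers.

A position $i\ge|w|$ is *free* if it lies outside all zones or in a marker. Let $\mathbf a$ begin with $w$, have independent uniform letters at the free positions, and have a fixed letter $0$ elsewhere. Let $\mu$ be its law. We claim that $\mathbf a\in E(\alpha,\beta)$ almost surely.

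**Lower bounds.** For $\rho>1$, take $p=\lfloor\sqrt{S_j}\rfloor$, $s=S_j+p$ and $t=\lceil\rho s\rceil$, with $j$ large. If $\rho<\alpha$, there is no mismatch. If $\rho<\beta$, then $[S_j,t)$ lies in the zone and meets a bounded number of markers. The mismatches then lie in a bounded number of intervals of length $O(\sqrt{S_j})$. Hence $\operatorname{Dio}(\mathbf a)\ge\alpha$ and $\operatorname{Rdio}(\mathbf a)\ge\beta$.

**Upper bounds.** Fix a triple, and let $m$ be the number of free positions in $[s,t)$. Reveal the letters from left to right. Each of these positions is a mismatch with conditional probability $1-1/b\ge1/2$. By Hoeffding's inequality, $|M(p,s,t)|<m/4$ has probability at most $e^{-m/8}$.

The series $\sum_t t^2e^{-t^{1/3}/8}$ converges. By Borel–Cantelli, almost surely every triple with $t$ large satisfies
$$m\le\max\big(t^{1/3},\,4|M(p,s,t)|\big).\tag{2}$$
Fix a word with this property.

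Let $1<\rho<\operatorname{Rdio}(\mathbf a)$, and take triples from Lemma 1 with $|M_n|=o(t_n)$. By (2), the interval $[s_n,t_n)$ has $o(t_n)$ free positions. By (1), for large $n$ it meets exactly one zone, of index $j=j(n)\to\infty$. Therefore
$$s_n\ge S_j-o(t_n),\qquad t_n\le T_j+o(t_n).$$
It follows that $\rho\le\beta$.

Suppose next that $\alpha<\rho<\operatorname{Dio}(\mathbf a)$, and take $M_n=\emptyset$. Let $x$ be the least number $\alpha^mS_j\ge s_n$ with $m\ge1$. Then
$$x\le\alpha\max(s_n,S_j)=(\alpha+o(1))s_n.$$
So $[x,x+\sqrt x)\subset[s_n,t_n)$ for large $n$. This interval contains more than $t_n^{1/3}$ positions, all of them free, which contradicts (2). The claim follows.

**The measure.** Let $F(n)$ count the free positions below $n$. For $S_j\le n\le T_j$, (1) gives $F(n)\ge g(n)+j$. Between zones, $F-g$ is nondecreasing. Hence $F(n)\ge g(n)+j$ for all $n\ge S_j$.

A set of diameter $b^{-n}$ lies in a cylinder of length $n$. For $n\ge S_j$, this cylinder has $\mu$-measure at most $b^{-F(n)}\le b^{-j}f(b^{-n})$. Since $\mu$ has no atoms and is carried by $E(\alpha,\beta)\cap[w]$, we get $\mathcal H^f(E(\alpha,\beta)\cap[w])\ge b^j$ for every $j$. ∎

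## 3. A deterministic construction

**Proposition 2.** *Let $k\ge2$ and $(\alpha,\beta)\in\mathcal T$. There is a binary word of linear complexity with $\operatorname{Dio}=\alpha$ and $\operatorname{Rdio}=\beta$. If $\alpha,\beta\in\mathbb Q\cup\{\infty\}$, it can be chosen $k$-automatic.*

A constant word handles $\alpha=\infty$, so assume $\alpha<\infty$.

### A word that excludes short shifts

Put $K=k^2\ge4$. Let $\omega_i\in\{0,1\}$ be the parity of the number of digits $1$ in the base-$K$ expansion of $i$. The word $\omega$ is $k$-automatic, contains $1$ with bounded gaps, and satisfies
$$\omega_{uK^j+v}\equiv\omega_u+\omega_v\pmod2\qquad(0\le v<K^j).\tag{3}$$

The next lemma is an analogue of the Thue–Morse estimate in [9, Section 6].

**Lemma 3.** *Let $p\ge1$. Every finite interval of integers $I\subset[p,\infty)$ contains at least $|I|/K^2-p$ indices $i$ with $\omega_i\ne\omega_{i-p}$.*

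*Proof.* Choose $j$ with $p\le K^j<Kp$. For $0\le v<p$, $u\ge1$ and $i=uK^j+v$, (3) gives
$$\omega_i-\omega_{i-p}\equiv(\omega_u-\omega_{u-1})+(\omega_v-\omega_{K^j+v-p})\pmod 2.$$
The first bracket is odd when $u\equiv1\pmod K$ and even when $u\equiv3\pmod K$. So each $v$ yields a residue class modulo $K^{j+1}$ consisting of mismatches. These $p$ classes contain at least $p(|I|/K^{j+1}-1)\ge|I|/K^2-p$ elements of $I$. ∎

### The construction

Put $\gamma=\beta$ if $\beta<\infty$, and $\gamma=\alpha$ otherwise. Choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)<\alpha$. Choose a power $\Lambda$ of $K$ with $\Lambda>\gamma/\eta$.

Partition $[1,\Lambda)$ into half-open intervals, called *cells*, as follows.

- The interval $[1,\alpha)$ is one *long* cell. All other cells are *short*, and have length less than $\eta$.
- The interval $[\alpha,\gamma)$, if nonempty, is cut into at least two cells.
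- The interval $[\gamma,\Lambda)$ is cut into an odd number of cells, at least three.

If $\beta<\infty$, call the first, third, …, last cells of $[\gamma,\Lambda)$ *noisy*, and all other cells *quiet*. If $\beta=\infty$, all cells are quiet.

Dilating by all $\Lambda^m$, $m\in\mathbb Z$, gives a labelled partition $\mathcal P$ of $(0,\infty)$. If $\beta<\infty$, let $\mathcal P'$ be obtained by merging each $\Lambda^m[1,\beta)$ into one long quiet cell. The cells of $\mathcal P'$ are alternately quiet and noisy.

We choose the cells so that:

- **(P1)** In each of $\mathcal P$ and $\mathcal P'$, distinct cells have distinct lengths.
- **(P2)** Noisy cells have lengths in $\mathbb Z[1/k]$. If $\alpha$ and $\gamma$ are rational, all endpoints are rational.

To see that this is possible, take as parameters the lengths of the short cells in $[1,\Lambda)$, omitting one quiet cell from each subdivided interval. With enough cells, the parameters range over a nonempty open set.

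Condition (P1) fails only if $|C|=\Lambda^m|C'|$ for two different cells $C,C'\subset[1,\Lambda)$ of the same partition. One of the two is short and can be lengthened without lengthening the other. So each such equation defines a proper affine subspace. Locally only finitely many $m$ are relevant. We can therefore satisfy (P1) with parameters in the dense set $\mathbb Z[1/k]$, and this also gives (P2).

Set $a_0=0$. For an integer $i\ge1$ in the cell $[x,y)$ of $\mathcal P$, set
$$a_i=\begin{cases}\omega_{i-\lceil x\rceil}&\text{if the cell is noisy},\\ 1&\text{if the cell is quiet and } i=\lceil x\rceil,\\ 0&\text{otherwise.}\end{cases}$$

### The exponents

**Lower bounds.** For $\rho>1$, take $p=\lfloor\Lambda^{m/2}\rfloor$, $s=\Lambda^m+p+1$ and $t=\lceil\rho s\rceil$, with $m$ large. If $\rho<\alpha$, there is no mismatch. If $\rho<\beta$, then $[s-p,t)$ meets a bounded number of cells, all quiet, so the number of mismatches is bounded. Hence $\operatorname{Dio}(\mathbf a)\ge\alpha$ and $\operatorname{Rdio}(\mathbf a)\ge\beta$.

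**Upper bounds.** Work in the space $(0,\infty)$. Let $Y'$ be the union of the closures of the noisy cells, and let $Y$ be $Y'$ together with all endpoints of $\mathcal P$. Then $\partial Y$ is the set of endpoints of $\mathcal P$. If $\beta<\infty$, then $\partial Y'$ is the set of endpoints of $\mathcal P'$.

**Lemma 4.** *Let $(W,\lambda)$ be $(Y,\alpha)$, or $(Y',\beta)$ with $\beta<\infty$. Suppose that $0<\theta\le\sigma<\tau$, and that $x\in W\iff x-\theta\in W$ for all $x\in(\sigma,\tau)$. Then $\tau/\sigma\le\lambda$.*

*Proof.* Use the partition whose set of endpoints is $\partial W$. If a cell $C'$ lies to the left of a cell $C$, then
$$\min(|C|,|C'|)\le\eta\inf C.\tag{4}$$
This is clear if either cell is short. If both are long, then $|C'|\le(\gamma/\Lambda)\inf C$.

The assumed equivalence also holds for $\partial W$. There are three cases.

- If $(\sigma,\tau)$ contains no endpoint, it lies in one cell, so $\tau/\sigma\le\lambda$.
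- If it contains two consecutive endpoints, translation by $-\theta$ gives two distinct cells of equal length. This contradicts (P1).
- If it contains exactly one endpoint $x$, then each of $(\sigma,x)$ and $(x,\tau)$ lies in a cell, and its translate lies in an earlier cell. By (4), both have length at most $\eta x$. So $\tau/\sigma\le(1+\eta)/(1-\eta)<\lambda$. ∎

Let $1<\rho<\operatorname{Rdio}(\mathbf a)$, and take triples from Lemma 1 with $|M_n|=o(t_n)$. Let $\Lambda_n$ be the largest power of $\Lambda$ not exceeding $s_n$. After passing to a subsequence,
$$(p_n,s_n,t_n)/\Lambda_n\to(\theta,\sigma,\tau),\qquad 0\le\theta\le\sigma,\quad \sigma\ge1,\quad\tau=\rho\sigma.$$

*Case $\theta>0$.* For $x>0$ and a sufficiently small fixed $r>0$, count the letters $1$ in the window $\Lambda_n\cdot(x-r,x+r)$. For large $n$:

- the count is positive if $x\in Y$, and zero otherwise;
- the count is $\gg\Lambda_n$ if $x\in Y'$, and $O(1)$ otherwise.

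For $x\in(\sigma,\tau)$ and small $r$, translating the window by $-p_n$ changes the count by at most $|M_n|$. The translated window lies between the windows of radii $r/2$ and $2r$ about $x-\theta$.

Hence the hypothesis of Lemma 4 holds for $Y'$, and $\rho\le\beta$. If $M_n=\emptyset$, it also holds for $Y$, and $\rho\le\alpha$.

*Case $\theta=0$.* Here $p_n=o(\Lambda_n)$. If $(\sigma,\tau)$ met a noisy cell, Lemma 3 would give $|M_n|\gg\Lambda_n$. So it meets none. When $\beta<\infty$, it therefore lies in one cell of $\mathcal P'$, and $\rho\le\beta$.

If $(\sigma,\tau)$ contains an endpoint $x$ of $\mathcal P$, both adjacent cells are quiet, so $\lceil\Lambda_nx\rceil$ is a mismatch for large $n$. Thus $M_n=\emptyset$ forces $(\sigma,\tau)$ to lie in one cell of $\mathcal P$, and $\rho\le\alpha$.

We have proved that $\operatorname{Dio}(\mathbf a)=\alpha$ and $\operatorname{Rdio}(\mathbf a)=\beta$.

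### Complexity and automaticity

Given $n$, choose $e$ with $n\le K^e<Kn$, and let $V$ be the prefix of $\omega$ of length $K^e$. By (3), $\omega$ is a concatenation of copies of $V$ and its complement $\bar V$. So it has at most $4K^e$ factors of length $n$.

By (P2), there is a constant $C_0$ such that every cell meeting $[C_0n,\infty)$ has length greater than $n+1$, and every such noisy cell has length divisible by $K^e$. A factor of length $n$ starting beyond $C_0n$ is therefore of one of two kinds:

- a factor of $\omega$ or of $10^\infty$;
- a suffix of $0^n$, $V$ or $\bar V$, followed by a prefix of $\omega$ or $10^\infty$.

Thus $\mathbf a$ has $O(n)$ factors of length $n$.

We use the Büchi–Bruyère theorem [3] in the following form: a subset of $\mathbb N^d$ that is first-order definable from addition and $k$-automatic sets is $k$-automatic.

Now $a_i=1$ if and only if there are a power $q\ge1$ of $\Lambda$, one of the finitely many cells $[x,y)\subset[1,\Lambda)$, and an integer $j$, such that
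$$j-1<xq\le j\le i<yq,$$
and such that $i=j$ if the cell is quiet, and $\omega_{i-j}=1$ if it is noisy. When the endpoints are rational, this is a first-order definition of the required kind. Proposition 2 follows. ∎

### Proof of Theorem B

It remains to recall why linear complexity forces $\operatorname{Dio}>1$. Suppose there are at most $Cn$ factors of length $n$, with $C$ an integer. By the pigeonhole principle, some triple $(p,s,s+n)$ with $s\le Cn$ has no mismatch. Put $j=\lceil\sqrt n/p\rceil$. Then $(jp,\,s+(j-1)p,\,s+n)$ has no mismatch, while $jp\ge\sqrt n>(j-1)p$. Hence $\operatorname{Dio}\ge1+1/C$. ∎

## 4. Proof of Theorem C

Let $\mathbf a$ be $k$-automatic. It has linear complexity [2], so its pair of exponents lies in $\mathcal T$. Its Diophantine exponent is rational or infinite by [11]. In view of Proposition 2, it remains to prove the same for Rdio. We use the following result.

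**Theorem** (Schaeffer and Shallit [11, Section 3])**.** *If $\mathcal R$ is a nonempty $k$-automatic set of pairs of positive integers, then $\sup\{v/u:(u,v)\in\mathcal R\}$ is rational or infinite.*

The idea is to absorb the quantifiers over $\epsilon$ and $\delta$ into a property of subsets of a fixed finite set.

By Cobham's theorem [2], $\mathbf a=\pi(\mathbf x)$, where $\pi$ is a letter-to-letter map and $\mathbf x$ is a fixed point of a $k$-uniform morphism $\varphi$ on a finite alphabet $A$.

For $g=(g_1,g_2,g_3)\in A^3$ and $0\le h<k^m$, define
$$N_g(m,h)=\{0\le i<k^m:\ (\pi\varphi^m(g_3))_i\ne(\pi\varphi^m(g_1g_2))_{k^m+i-h}\}.$$
Since $\mathbf x=\varphi^m(\mathbf x)$, for $j>q\ge0$ we have
$$M\big(qk^m+h,\ jk^m,\ (j+1)k^m\big)=jk^m+N_g(m,h),\qquad g=(x_{j-q-1},x_{j-q},x_j).\tag{5}$$

Call $\Gamma\subset A^3$ *good* if for every $\epsilon>0$ there are $\delta$ and pairs $(m_n,h_n)$, with $m_n\to\infty$, such that $N_g(m_n,h_n)$ is $(\delta,\epsilon k^{m_n})$-thin for all $g\in\Gamma$. Call $\Gamma$ *very good* if these pairs can always be chosen with $h_n\to\infty$.

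For $0\le q<u<v$, put
$$\Gamma(q,u,v)=\{(x_{j-q-1},x_{j-q},x_j):u\le j<v\}.$$
Let $\mathcal R$ be the set of pairs $(u,v)$ with $0<u<v$ such that either $\Gamma(0,u,v)$ is very good, or $\Gamma(q,u,v)$ is good for some $1\le q<u$.

For each fixed $\Gamma$, the relation $\Gamma(q,u,v)=\Gamma$ is first-order definable from addition and the automatic word $\mathbf x$. There are only finitely many $\Gamma$. So $\mathcal R$ is $k$-automatic, whichever sets happen to be good or very good. It therefore suffices to prove that
$$\operatorname{Rdio}(\mathbf a)=\sup\{v/u:(u,v)\in\mathcal R\}.\tag{6}$$

**The inequality $\ge$.** Let $(u,v)\in\mathcal R$, with witness $q\ge0$. Given $\epsilon$, take $\delta,m_n,h_n$ as in the definition, and consider the triples
$$(qk^{m_n}+h_n,\ uk^{m_n},\ vk^{m_n}).$$
Their first entries tend to infinity. By (5), their mismatch sets are $((v-u)\delta,\ \epsilon(v-u)k^{m_n})$-thin. So $\operatorname{Rdio}(\mathbf a)\ge v/u$.

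**The inequality $\le$.** Fix $1<\rho<\operatorname{Rdio}(\mathbf a)$ and an integer $U$ with $\rho U-1>U+1$. Given $\epsilon$, take $\delta$ and triples from the first assertion of Lemma 1. For large $n$, choose $m_n$ with $U\le s_n/k^{m_n}<kU$. Write $p_n=q_nk^{m_n}+h_n$ with $0\le h_n<k^{m_n}$, and put
$$u_n=\lfloor s_n/k^{m_n}\rfloor+1,\qquad v_n=\lfloor t_n/k^{m_n}\rfloor.$$
Then $m_n\to\infty$, and
$$q_n<u_n<v_n\le t_n/k^{m_n}\le2\rho kU,\qquad \frac{v_n}{u_n}\ge\frac{\rho U-1}{U+1}.$$
By (5), the set $N_g(m_n,h_n)$ is $(\delta,\,2\rho kU\epsilon\,k^{m_n})$-thin for every $g\in\Gamma(q_n,u_n,v_n)$.

The values $(q_n,u_n,v_n)$ lie in a finite set independent of $\epsilon$. Hence there is one value $(q,u,v)$ which, for arbitrarily small $\epsilon$, occurs for infinitely many $n$. The set $\Gamma(q,u,v)$ is then good. If $q=0$, it is very good, because $h_n=p_n\to\infty$.

So $(u,v)\in\mathcal R$ and $v/u\ge(\rho U-1)/(U+1)$. Letting $U\to\infty$ proves (6), and with it Theorem C. ∎

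This proof does not give an algorithm for computing Rdio, since it does not decide which sets are good.

## 5. Proof of Theorem D

We follow two overlapping palindromic factors down through the scales and show that they can be made to coincide in a bounded number of steps. The method resembles overlap arguments for substitutions, and its greedy phase is related to the fully subtractive numeration of [6]. The uniform bound comes from a monotone quadratic form.

### Structure of episturmian words

Eventually periodic words have $\operatorname{Dio}=\infty$, so let $\mathbf a$ be aperiodic and episturmian. Define morphisms by $\psi_c(c)=c$ and $\psi_c(a)=ca$ for $a\ne c$.

By the structure theory in [7], there are a sequence of letters $(c_n)_{n\ge1}$, not eventually constant, and infinite words $\mathbf y^{(n)}$, such that $\mathbf y^{(n-1)}=\psi_{c_n}(\mathbf y^{(n)})$ and $\mathbf y=\mathbf y^{(0)}$ has the same factors as $\mathbf a$.

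Put $\mu_n=\psi_{c_1}\circ\cdots\circ\psi_{c_n}$. The factorization $\mathbf y=\mu_n(\mathbf y^{(n)})$ cuts $\mathbf y$ into *$n$-tiles* $\mu_n(a)$. We call $a$ the *type* of the tile. Let $\ell_n(a)=|\mu_n(a)|$, and extend $\ell_n$ linearly to $\mathbb Z^\Sigma$, whose basis vectors we denote by $\mathbf e_a$. Let $P_0$ be the empty word, and put
$$P_n=\mu_{n-1}(c_n)P_{n-1},\qquad h_n=\ell_{n-1}(c_n),\qquad \Omega_n=|P_n|+1.$$
Then $\Omega_n=\Omega_{n-1}+h_n$ and $\ell_n(c_n)=h_n$. Also $\ell_n(a)=\ell_{n-1}(a)+h_n$ for $a\ne c_n$. We need three facts.

**(E1)** *The word $P_n$ occurs in $\mathbf y$ at the start of every $n$-tile. The word $P_{n-1}$ occurs in $P_n$ at positions $0$ and $h_n$.*

It suffices to show that $P_n$ is a prefix of $\mu_n(w)P_n$ for every finite word $w$. This follows by induction from $\mu_n(w)P_n=\mu_{n-1}(\psi_{c_n}(w)c_n)P_{n-1}$, since $\psi_{c_n}(w)c_n$ begins with $c_n$.

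**(E2)** *The numbers $d_n(a)=\Omega_n-\ell_n(a)$ are nonnegative and sum to $\Omega_n-1$. In particular, $h_n\le\Omega_{n-1}$ and $\Omega_n\le2\Omega_{n-1}$.*

Indeed, $d_0=0$. Passing from $n-1$ to $n$ adds $h_n$ to $d(c_n)$ and leaves the other values unchanged.

**(E3)** *Every $n$-tile has length at least $h_n$, and $h_n$ is nondecreasing and unbounded. If $c_{n-R+1}\cdots c_n$ is not constant, then $\Omega_n\le(R+1)h_n$.*

The first sentence follows from the recurrences, since $h_{m+1}>h_m$ whenever $c_{m+1}\ne c_m$. For such an $m$, (E2) gives $2h_{m+1}\ge\ell_m(c_m)+\ell_m(c_{m+1})>\Omega_m$. Now take $n-R+1\le m<n$ and use $\Omega_n=\Omega_m+h_{m+1}+\cdots+h_n$.

### Choice of the shift

Let $B\subset\Sigma$ be minimal such that $(c_n)$ has arbitrarily long factors over $B$. By minimality, there is $R$ such that every factor of $(c_n)$ of length $R$ over $B$ contains all letters of $B$.

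Call $N>H$ *$H$-central* if $c_n\in B$ whenever $|n-N|\le H$. For every $H$ there are infinitely many such $N$.

Fix an $H$-central $N$ and put $p=h_N$. In this section, a *mismatch* is an index $i\ge p$ with $y_i\ne y_{i-p}$. We *attach* it to the $N$-tile containing $i-p$.

By (E1), $P_N$ has period $p$. By (E2), tiles have length at most $\Omega_N$. Hence the mismatches attached to a tile starting at $v$ lie in the interval
$$J=[v+\Omega_N-1,\ v+\Omega_N-1+p].\tag{7}$$
A tile of type $c_N$ has no attached mismatch, because $P_N$ then occurs at both $v$ and $v+p$, and $|P_N|\ge p$.

**Lemma 5.** *Assume $|B|\ge2$. There is $\kappa\in(0,1)$, depending only on $R$, with the following property. Let $0<\lambda<1$, and let $H$ be large in terms of $R$ and $\lambda$. If a mismatch $i$ is attached to a tile with type in $B$, and $\lambda p\le r\le p$, then $(i-r,i+r)$ contains an interval of length $\kappa r$ with no mismatch.*

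*Proof.* Put $C=R+1$. By (E3), we have $\Omega_n\le Ch_n$ for $N-H+R\le n\le N$. The argument descends from level $N$ through a number of levels bounded in terms of $R$ and $\lambda$. We take $H$ large enough that all of them lie in this range.

*States.* A *state at level $n$* consists of two positions $u,v$ at which $P_n$ occurs in $\mathbf y$, and a vector $z\in\mathbb Z^B$, such that
$$u-v-p=\ell_n(z),\qquad|\ell_n(z)|<\Omega_n.$$
Define
$$S(z)=\sum_a z_a,\qquad \Phi(z)=\sum_a z_a^2-S(z)^2.$$
The integer $\Phi(z)$ is even. Since $\Omega_nS(z)=\ell_n(z)+\sum_a z_ad_n(a)$, (E2) gives $|S(z)|<1+\|z\|_\infty$. Thus every state satisfies
$$|S(z)|\le\|z\|_\infty.\tag{8}$$

Consequently $\Phi(z)$ is at least the sum of the squares of all coordinates except one of largest modulus. In particular, $\Phi(z)\ge0$. If $\Phi(z)\le2$, the moduli of those other coordinates sum to at most $2$. Then $\|z\|_\infty h_n\le|\ell_n(z)|+2\Omega_n<3\Omega_n$, and so
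$$|S(z)|<3C.\tag{9}$$

*Steps.* At level $n$, put $c=c_n$ and $D=S(z)-z_c$. Choose $\xi,\xi'\in\{0,1\}$, put $\eta=\xi-\xi'$, and set
$$u'=u+\xi h_n,\qquad v'=v+\xi'h_n,\qquad z'=z+(D+\eta)\mathbf e_c.$$
By (E1), $P_{n-1}$ occurs at $u'$ and $v'$. Since $\ell_n(z)=\ell_{n-1}(z)+Dh_n$, we have
$$u'-v'-p=\ell_n(z)+\eta h_n=\ell_{n-1}(z').$$
So we obtain a state at level $n-1$ whenever $|\ell_{n-1}(z')|<\Omega_{n-1}$. Also $[u',u'+\Omega_{n-1})\subset[u,u+\Omega_n)$. Expanding the squares gives
$$\Phi(z')=\Phi(z)-2D(D+\eta)\le\Phi(z).\tag{10}$$
The inequality holds because $D$ is an integer and $|\eta|\le1$.

*First phase: descend to scale $r$.* Let $u$ and $v$ be the starts of the $N$-tiles containing $i$ and $i-p$. Let $a\in B$ be the type of the latter. By (E3), these tiles are equal or consecutive. Take $z=-\mathbf e_{c_N}$ or $z=\mathbf e_a-\mathbf e_{c_N}$ accordingly. Then $u-v-p=\ell_N(z)$ and $\Phi(z)\le2$. For $n=N$ we have
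$$i\in[u,u+\Omega_n),\qquad i-p\in[v,v+\Omega_n).\tag{11}$$

Condition (11) implies $|\ell_n(z)|<\Omega_n$. Because $h_n\le\Omega_{n-1}$, we can choose $\xi,\xi'$ at every step so as to preserve it.

Descend in this way to the largest level $n$ with $\Omega_n\le r$. The number of steps is bounded in terms of $R$ and $\lambda$, since $\Omega_N\le Cp$ and $\Omega_{m-1}\le(1-1/C)\Omega_m$. As $\Omega_N>p\ge r$, (E2) gives $\Omega_n>r/2$.

*Second phase: reach $z=0$.* Suppose $\ell_n(z)\ge0$. The other case is the same with $(z,\eta)$ replaced by $(-z,-\eta)$. At each level $m\le n$, choose $\eta=-1$ if $\ell_m(z)\ge h_m$, and $\eta=0$ otherwise. This preserves the inequality $0\le\ell_m(z)<\Omega_m$.

Since $\Phi\in\{0,2\}$, at most one step lowers $\Phi$. By (10), every other step is of one of two kinds:

- $D+\eta=0$, and the step fixes $z$;
- $D=0$ and $\eta=-1$, and the step lowers $S$ by one.

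By (9), at most $12C+1$ steps change $z$. So among the first $R'=(12C+2)R$ steps, there are $R$ consecutive steps that fix $z$.

These steps use every letter of $B$. Hence $S-z_c\in\{0,1\}$ for every $c\in B$. Summing over $c$ gives
$$(|B|-1)S=\#\{c\in B:z_c=S-1\}.$$
In particular, $S\ge0$.

- If $S\ge2$, all coordinates are positive. Since $|B|\ge2$, this contradicts (8).
- If $S=1$, then $z=\mathbf e_c$ for some $c$. At a step using $c$ we have $\ell_m(z)=h_m$, so $\eta=-1$, while $D=0$. This step changes $z$, a contradiction.

Therefore $S=0$, and then $z=0$.

We have reached a state $(u^*,u^*-p,0)$ at a level $m\ge n-R'$. The word $P_m$ occurs at both $u^*$ and $u^*-p$, so $[u^*,u^*+\Omega_m-1)$ contains no mismatch. By nesting and (11), this interval lies in $(i-r,i+r)$. Its length is at least $\Omega_m/2\ge2^{-R'-2}r$. Take $\kappa=2^{-R'-2}$. ∎

**Lemma 6.** *For every $\epsilon>0$ there are $\delta$ and $H$ such that, for all large $H$-central $N$, the mismatches attached to any one tile with type in $B$ form a $(\delta,\epsilon p)$-thin set.*

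*Proof.* If $|B|=1$, the tile has type $c_N$ and the set is empty. Otherwise fix an integer $Q>6/\kappa$, and choose $j$ with $(1-1/Q)^j<\epsilon$. Apply Lemma 5 with $\lambda=Q^{-j}/3$. Let $X$ be the set in question, and let $J\supset X$ be as in (7).

Let $I\subset J$ be a real interval with $|I|\ge Q^{-j}p$. If the middle third of $I$ meets $X$, Lemma 5 with $r=|I|/3$ gives a subinterval of $I$ of length $\kappa|I|/3$ that avoids $X$. Otherwise the middle third itself avoids $X$. In either case, when $I$ is cut into $Q$ equal parts, one of the parts avoids $X$.

Starting from $J$, discard such a part and repeat inside each remaining part, for $j$ rounds. This covers $X$ by $\delta=(Q-1)^j$ intervals of total length $(1-1/Q)^jp$. They contain at most $\epsilon p$ integers when $p$ is large. ∎

### Conclusion

Fix $\epsilon>0$ and an integer $G\ge2$. Take $\delta$ and $H\ge G$ as in Lemma 6, and let $N$ be large and $H$-central.

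The prefix of $\mathbf a$ of length $Gp$ occurs in $\mathbf y$. So the set $M(p,p,Gp)$ for $\mathbf a$ is a translate of a set of mismatches of $\mathbf y$. Since tiles have length at least $p$, these mismatches are attached to at most $G$ consecutive tiles.

Each $\psi_c$ with $c\in B$ inserts a letter of $B$ before every letter outside $B$, and creates no letter outside $B$. Since $c_{N+1},\dots,c_{N+H}\in B$, any two occurrences in $\mathbf y^{(N)}$ of letters outside $B$ are separated by at least $H\ge G$ letters. Thus at most one of our tiles has type outside $B$.

By Lemma 6 and (7), the set $M(p,p,Gp)$ is $(G\delta+1,\ G\epsilon p+p+1)$-thin. The proportion of $[p,Gp)$ that must be covered is therefore at most
$$\frac{G\epsilon p+p+1}{(G-1)p}\le2\epsilon+\frac2{G-1}.$$
For fixed $G$ and $\epsilon$, the number of intervals is bounded while $p=h_N\to\infty$. Since $G$ is arbitrarily large and $\epsilon$ is arbitrarily small, $\operatorname{Rdio}(\mathbf a)=\infty$. ∎
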